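\documentclass[conference]{IEEEtran}

\usepackage{tikz}
\usepackage{cite}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{protocol}{Protocol}

\newcommand{\Cm}{C_{\mathrm{mal}}}
\newcommand{\Ch}{C_{\mathrm{hbc}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\er}{\mathsf{e}}

\begin{document}

\title{The Price of Malicious Security in\\ Oblivious Transfer over a Noisy Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alice has two strings and wants to transfer one of them obliviously to Bob, using a discrete memoryless channel and free noiseless discussion. How much of the optimal rate is lost if the parties are malicious rather than honest-but-curious? For the erasure channel nothing is lost. For general channels, earlier work gives a positive rate but no comparison of the two capacities.

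We show that the worst-case loss is exactly a factor of two. Delete the channel inputs that Alice can imitate by mixing other inputs. The malicious capacity then lies between one half of the honest-but-curious capacity and all of it, and neither constant can be improved. The extreme case is a packet erasure channel on which Alice may stay silent, whose malicious capacity we find to within one bit. We also find the malicious capacity of the binary symmetric channel to first order, at both low and high noise.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Suppose Alice owns two strings of equal length and Bob wants one of them. Alice should not find out which one, and Bob should learn nothing about the other. This task is \emph{string oblivious transfer} (OT). It cannot be done with unconditional security over noiseless links, but it can be done over a noisy channel~\cite{CK88}. The largest string length per channel use is the \emph{OT capacity}~\cite{NW08,AC13}. Most known rates assume \emph{honest-but-curious} parties, who follow the protocol. We ask how much of the capacity survives when either party may be \emph{malicious} and deviate arbitrarily.

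Two lines of work bear on this question.
\begin{enumerate}
\item[(i)] \emph{Erasure channels.} Ahlswede and Csisz\'ar~\cite{AC13} gave honest-but-curious rates for generalized erasure channels, in which the erasure probability does not depend on the input. Using interactive hashing as in Cr\'epeau and Savvides~\cite{CS06}, Pinto et al.~\cite{PDMN11} and Dowsley and Nascimento~\cite{DN17} achieved the same rates against malicious parties. These protocols rely on Alice having no influence over the erasures.

\item[(ii)] \emph{General channels.} Cr\'epeau, Morozov and Wolf~\cite{CMW04} characterized the channels that give OT against malicious parties. Ishai et al.~\cite{IKOPSW11} obtained a positive rate on the binary symmetric channel (BSC), and Oggier and Z\'emor~\cite{OZ20} obtained an explicit one. Kraschewski et al.~\cite{KMPS14} obtained a positive rate on every channel that gives OT at all. These rates come from particular constructions and are not tied to the honest-but-curious capacity.
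\end{enumerate}

The honest-but-curious capacity has no known general formula; see~\cite{RP14,SW25} for bounds. A comparison must therefore convert an \emph{arbitrary} honest-but-curious protocol. We give a conversion that keeps half of the rate, and channels on which no protocol does essentially better.

Our construction has a parallel in the private data transfer problem of Mishra, Sharma, Dey and Prabhakaran~\cite{MSDP15}. There, two receivers, Bob and Cathy, see independent erasures. Crossing Bob's good and bad sets with Cathy's gives a table. When they want different files, Bob's key is the cell that is good for him and bad for her. The fraction of symbols that he receives and she misses also appears in the converse. In our problem Cathy is imaginary: she is Bob with the opposite choice. An honest-but-curious protocol can make her good set complementary to his. We show that a malicious Alice can force the two sets to overlap as if they were independent, and that a coded version of the table attains the rate that remains.

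Several other ingredients have precedents. A sender who provokes erasures is a classical concern~\cite{CK88,Cre97}. Statistical tests of the parties, and the role of redundant inputs, appear in~\cite{CMW04,IKOPSW11,KMPS14}. Hiding a choice in a random codeword is the method of OT combiners and correlation extractors~\cite{HIKN08,IKOS09}. Our dimension count for Reed--Muller codes follows Smolensky~\cite{Smo87}. What we add is a combiner with the optimal rate, and an entropy test that applies to any protocol at no cost in rate.

Section~\ref{sec:problem} states the problem and the main result, and Section~\ref{sec:proof} gives the protocol. Section~\ref{sec:examples} treats erasure channels and the BSC. Detailed proofs are in the appendices.

\section{Problem Statement and Main Result}
\label{sec:problem}

Alice is connected to Bob by a memoryless channel $W$ with finite alphabets $\mathcal X,\mathcal Y$ and rows $W_x=W(\cdot|x)$. They also share a noiseless two-way channel. Logarithms are binary, and $\Delta$ denotes total variation distance.

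\begin{definition}
An \emph{$(n,m)$-protocol} transfers $m$-bit strings in a fixed finite sequence of steps. Each step is one noiseless bit or one use of $W$, and there are at most $n$ uses. Each party has a finite private tape of uniform bits. Its \emph{view}, $V_A$ or $V_B$, consists of its input, its tape, the noiseless transcript $\mathbf F$, and the channel symbols it sent or received.
\end{definition}

We need the honest-but-curious notion for more than two strings.

\begin{definition}
In \emph{$a$-out-of-$q$ OT}, Alice has $q$ independent uniform strings, and Bob chooses a set $u$ of $a$ indices. Write $K_u$ for the chosen strings and $K_{\bar u}$ for the others. A protocol has \emph{honest-but-curious error} $\delta$ if, for all choices $u,u'$,
\begin{align}
\Pr[\hat K\ne K_u]&\le\delta,\label{eq:h1}\\
\Delta(P_{V_A|u},P_{V_A|u'})&\le\delta,\label{eq:h2}\\
\Delta(P_{K_{\bar u}K_uV_B},\mathrm{Unif}\times P_{K_uV_B})&\le\delta,\label{eq:h3}
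\end{align}
where $\hat K$ is Bob's output.
\end{definition}

\begin{definition}
Let Alice have strings $K_0,K_1$ and Bob a bit $U$. Either party may publicly abort. A protocol has \emph{malicious error} $\delta$ if the following hold.
\begin{enumerate}
\item[(M1)] If both are honest, then $\Pr[\hat K\ne K_U]\le\delta$ for all inputs.
\item[(M2)] For every strategy of Alice, her views for $U=0$ and $U=1$ are within distance $\delta$.
\item[(M3)] For every strategy of Bob there is a simulator that picks a bit $U'$, is told only $K_{U'}$, and produces his view to within distance $\delta$, for all $K_0,K_1$.
\end{enumerate}
\end{definition}

These are the usual conditions (cf.~\cite{CW08}). Strategies and simulators are computationally unbounded.

\begin{definition}
A rate $R$ is \emph{achievable} if there are $(n,m)$-protocols with $\liminf m/n\ge R$ whose error tends to $0$ as $n\to\infty$. The supremum of the achievable rates is $C_{a,q}(W)$ for honest-but-curious error and $\Cm(W)$ for malicious error. We write $\Ch=C_{1,2}$.
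\end{definition}

Let $\mathcal X^\circ\subseteq\mathcal X$ contain one input for each vertex of the convex hull of the rows of $W$. Let $W^\circ$ be the restriction of $W$ to $\mathcal X^\circ$. Alice can imitate any other input, undetectably, by a random input from $\mathcal X^\circ$.

\begin{theorem}\label{thm:main}
For every discrete memoryless channel $W$,
\[
\tfrac12\,\Ch(W^\circ)\;\le\;\Cm(W)\;\le\;\Ch(W^\circ).
\]
Neither constant can be improved, even among channels with $W=W^\circ$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We convert a protocol for $a$-out-of-$q$ OT, where $q=2^t$ and $1\le a<q$. Theorem~\ref{thm:main} needs only $a=1$, $q=2$. Put $s=a/q$ and $\G=\mathbb F_2^t$, and fix a set $\cA\subset\G$ of size $a$. We explain the ideas first.

The parties run many copies of the given protocol with random inputs. In each copy a fraction $s$ of Alice's strings is \emph{good}, meaning known to Bob, and the rest is \emph{bad}. Spot checks ensure that a cheater learns little in most copies. Alice may still learn Bob's choice in some of them, so he cannot simply make the same choice in all.

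Arrange the symbols in an $M\times M$ matrix $\sX$, over a large field for the moment. Suppose that Bob, who has $U=0$, knows a fraction $s$ of the rows. His counterpart Cathy, who has $U=1$, knows a fraction $s$ of the columns. Let $\sH$ be a parity-check matrix of an MDS code of rate $s$, and put
\begin{equation}\label{eq:T}
T_0=\sX\sH^{\top},\qquad T_1=\sH\sX,\qquad T_*=\sH\sX\sH^{\top}.
\end{equation}
Alice publishes $T_*$. Bob knows a fraction $s$ of the rows of $T_0$ and the syndrome $\sH T_0=T_*$, so he recovers $T_0$. For Cathy, $T_0$ is uniform before $T_*$ is published, so $s(1-s)M^2$ of its symbols stay secret. The same holds for $T_1$ with the roles exchanged. We obtain the table in Figure~\ref{fig:table}, although Alice is never told which rows or columns are good.

\begin{figure}[h]
\centering
\begin{tikzpicture}[font=\small]
\draw (0,0) rectangle (5.2,2.4);
\draw (2.6,0)--(2.6,2.4);
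\draw (0,1.2)--(5.2,1.2);
\node[above] at (1.3,2.4) {Good for Bob};
\node[above] at (3.9,2.4) {Bad for Bob};
\node[left,align=center] at (0,1.8) {Good for\\Cathy};
\node[left,align=center] at (0,0.6) {Bad for\\Cathy};
\node[align=center] at (1.3,1.8) {unused\\$s^2$};
\node[align=center] at (3.9,1.8) {key for $K_1$\\$s(1-s)$};
\node[align=center] at (1.3,0.6) {key for $K_0$\\$s(1-s)$};
\node[align=center] at (3.9,0.6) {published\\$(1-s)^2$};
\end{tikzpicture}
\caption{How the dimensions of $\sX$ are spent}
\label{fig:table}
\end{figure}

Two leaked positions in one row would still reveal something about $U$. We therefore replace constant rows by low-degree polynomials, and the MDS code by a Reed--Muller code. We now make the three ingredients precise.

\emph{Blocks.} A \emph{block} is a protocol over $W^\circ$ without inputs, in which Alice computes $k$-bit strings $(A_g)_{g\in\G}$ and Bob computes an index $Z\in\G$. The good strings are $\Gamma=(A_{Z+g})_{g\in\cA}$, and the bad strings are $\Sigma=(A_{Z+g})_{g\notin\cA}$. The parties' rules are extended arbitrarily to transcripts that cannot occur honestly.

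\begin{lemma}\label{lem:block}
For each $\eta>0$ there is $\delta=\delta(q,\eta)>0$ with the following property. Suppose $W^\circ$ has an $a$-out-of-$q$ $(n_0,k_0)$-protocol with honest-but-curious error $\delta$ and $k_0\ge1/\delta$. Then for every $i\ge0$ there is a block with $n=2^in_0$ channel uses, $k=2^ik_0$, and $O(n)$ steps and tape bits, such that
\begin{gather*}
H(Z|V_A)\ge t-o(1/n),\qquad H(\Gamma|V_B)\le\eta k,\\
H(\Sigma|\Gamma,V_B)\ge(q-a-\eta)k.
\end{gather*}
\end{lemma}

Asymptotic notation refers to $i\to\infty$ with everything else fixed.

\emph{Grids.} Let $\sH$ be a binary $d\times M$ matrix. An \emph{array} is a tuple $(\sX_g)_{g\in\G}$ of binary $M\times M$ matrices. The maps $T_0,T_1,T_*$ act on each matrix of the tuple by~\eqref{eq:T}. A \emph{pattern} $\beta$ assigns an element of $\G$ to each cell of the $M\times M$ grid. Let $\cE_\beta$ be the space of arrays with $\sX_g(c)=0$ whenever $g\in\beta(c)+\cA$. These are the arrays supported on the bad entries.

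\begin{lemma}\label{lem:grid}
For each $\eta>0$ there are $M$, $\sH$ and random patterns $\beta_0,\beta_1$ as follows. The values of $\beta_u$ at any $16$ cells are independent and uniform. Moreover, $d^2\le((1-s)^2+\eta)M^2$ and, for $u=0,1$,
\begin{align*}
\E\dim T_{1-u}(\cE_{\beta_u})&\ge(1-s-\eta/2)\,qM^2,\\
\E\dim T_u(\cE_{\beta_u}\cap\ker T_*)&\le(\eta/2)\,qM^2.
\end{align*}
\end{lemma}

\emph{Audits.} The parties run $N$ copies of the block in lockstep. All copies are initially \emph{live}. A party's \emph{state} in a copy is its tape and, for Bob, his channel outputs so far. In an audit, the auditor names $r$ distinct live copies chosen uniformly at random. The other party reports its states in them, and these copies are retired.

A reported state and the copy's transcript define a view $v$ of the other party. For variables $O,O'$ of the block, take the law of $O$ given $O'$ and $v$ in an honest run, or the uniform law if this is undefined. Let $Q_{O|O'}$ be its mixture with the uniform law, the latter having weight $2^{-n}$. With $S$ denoting the auditor's own state, the copy gets a private \emph{score}. Audits take place at three kinds of moment.
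\begin{enumerate}
\item[(a)] Before each step, its sender audits. If $O$ is the symbol that the other party would receive, the score is $D(P_{O|S}\|Q_O)$.
\item[(b)] After each channel use, Bob audits. The view $v$ determines an input $x'\in\mathcal X^\circ$, and the score is $\psi(x',Y)$, where $Y$ is the output just received.
\item[(c)] At the end, each party audits. Bob's score is $-\log Q_{S|Z}(S|Z)$. Alice's score is $-\log Q_\Gamma(\Gamma)-\log Q_{S|\Gamma\Sigma}(S|\Gamma,\Sigma)$.
\end{enumerate}
Here $\psi$ is a fixed function such that, for all $x\in\mathcal X$,
\begin{equation}\label{eq:psi}
\textstyle\sum_yW_x(y)\psi(x',y)\ge-H(W_x),
\end{equation}
with equality for $x=x'$. To construct it, use that $W_{x'}$ is a vertex. Some function $\phi$ on $\mathcal Y$ has mean zero under $W_{x'}$ and positive mean under every different row. Take $\psi(x',\cdot)=c\phi-H(W_{x'})$ with $c$ large.

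Each party subtracts, from the length of its tape in one block, the average score of each of its audits. Call the results $\hat H_A$ and $\hat H_B$. They estimate how much uncertainty the other party has left. A false report cannot push an expected score below the information actually gained.

The protocol calls a trusted party once, on a short input. Appendix~\ref{app:ach} removes this call at no cost in rate.

\begin{protocol}\label{prot}
Let $n^{15}\le N\le2^{16}n^{15}$, $r=n^{10}$, $\Lambda=qkN$ and $m=\lfloor(s(1-s)-9\eta)\Lambda\rfloor$. A malformed message causes an abort.
\begin{enumerate}
\item \textbf{Alice and Bob} run $N$ copies of the block with audits (a) and (b).

\item \textbf{Bob} makes his final audit. He aborts if $\hat H_B<t-1/n$. Otherwise he gives $U$, and the indices $Z_j$ of the live copies, to the trusted party.

\item \textbf{The trusted party} announces a uniformly random ordering of the live copies, and $Z_j$ for the first $r$ of them. The remaining copies, in order, fill as many grids as possible, one copy per cell. For each grid it draws an independent pattern $\beta$ with the law of $\beta_U$. For the copy $j$ in cell $c$ it announces $\sigma_j=Z_j+\beta(c)$.

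\item \textbf{Alice} makes her final audit on the first $r$ copies, using the announced $Z_j$ to define $\Gamma$ and $\Sigma$. She aborts if $\hat H_A<(q-a-2\eta)k$.

\item \textbf{Alice} forms $k$ arrays from each grid. In the $l$th array, $\sX_g(c)$ is the $l$th bit of the string $A_{g+\sigma_j}$ of the copy $j$ in cell $c$. From now on, $T_0,T_1,T_*$ are concatenated over all arrays. She draws independent universal hash functions $f_0,f_1$ with $\lceil3\eta\Lambda\rceil$ output bits and $f'_0,f'_1$ with $m$ output bits. She sends these functions and
\[
T_*,\quad f_u(T_u),\quad K_u\oplus f'_u(T_u)\qquad(u=0,1).
\]

\item \textbf{Bob} decodes $T_U$ as in Appendix~\ref{app:ach} and removes the pad from $K_U$. He sends nothing, even if decoding fails.
\end{enumerate}
\end{protocol}

\begin{lemma}\label{lem:ach}
Suppose two distinct rows of $W^\circ$ have intersecting supports. Under the hypothesis of Lemma~\ref{lem:block},
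\[
\Cm(W)\ge\Big(\frac{a(q-a)}q-9q\eta\Big)\frac{k_0}{n_0}.
\]
In particular, $\Cm(W)\ge\frac{a(q-a)}q\,C_{a,q}(W^\circ)$.
\end{lemma}

Appendix~\ref{app:ach} proves this lemma, and Appendix~\ref{app:tools} proves the supporting ones. The argument has three parts.
\begin{itemize}
\item A party that passes the audits has, on average over the copies, nearly as much uncertainty as an honest party.
\item Bob's good strings and $T_*$ nearly determine $T_U$. They leave about $s(1-s)\Lambda$ bits of $T_{1-U}$ unknown.
\item To learn about $U$, Alice needs information on $17$ copies in one grid. The random ordering makes this unlikely.
\end{itemize}
The case $a=1$, $q=2$ gives the lower bound in Theorem~\ref{thm:main}. Indeed, if the rows of $W^\circ$ have disjoint supports, then $W^\circ$ is noiseless and $\Ch(W^\circ)=0$~\cite{AC13}.

\subsection*{Converse of Theorem~\ref{thm:main}}

The upper bound is proved in Appendix~\ref{app:conv}. The binary erasure channel attains it~\cite{PDMN11,DN17}.

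To see that $\frac12$ cannot be improved, let $0<\epsilon<1$ and define $W_{\ell,\epsilon}$ as follows. An input packet in $\{0,1\}^\ell$ is delivered with probability $1-\epsilon$ and otherwise becomes the erasure symbol $\er$. One further input, silence, always yields $\er$. The rows are linearly independent, so $W_{\ell,\epsilon}^\circ=W_{\ell,\epsilon}$. Appendix~\ref{app:conv} shows that
\begin{equation}\label{eq:silent}
\Cm(W_{\ell,\epsilon})\le\ell\epsilon(1-\epsilon)+1.
\end{equation}
An honest Alice need never be silent, so $\Ch(W_{\ell,1/2})\ge\ell/2$~\cite{AC13}. For $\epsilon=\frac12$, the ratio of the two capacities is thus at most $\frac12+\frac2\ell$.

\section{Erasure and Binary Symmetric Channels}
\label{sec:examples}

Other choices of $a$ and $q$ in Lemma~\ref{lem:ach} give the next two results, which are proved in Appendix~\ref{app:examples}.

\begin{theorem}\label{thm:packet}
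For all $\ell\ge1$ and $0<\epsilon<1$,
\[
\ell\epsilon(1-\epsilon)\le\Cm(W_{\ell,\epsilon})\le\ell\epsilon(1-\epsilon)+1.
\]
\end{theorem}

The honest-but-curious rate $\ell\min(\epsilon,1-\epsilon)$ is therefore replaced by a product. This product is the term $\epsilon_2(1-\epsilon_1)$ of~\cite{MSDP15} for two receivers with equal erasure probabilities.

\begin{theorem}\label{thm:bsc}
Let $h$ be the binary entropy function. Then
\[
\lim_{p\downarrow0}\frac{\Cm(\mathrm{BSC}(p))}{h(p)}
=\lim_{p\uparrow1/2}\frac{\Cm(\mathrm{BSC}(p))}{1-h(p)}=1.
\]
\end{theorem}

So malicious security is free to first order at both ends. At low noise, Suda and Watanabe~\cite{SW25} showed that the honest-but-curious capacity has unbounded slope. Theorem~\ref{thm:bsc} gives the leading term in the stronger model.

\section{Future Work}

Theorem~\ref{thm:main} determines the worst ratio of the two capacities, but not the ratio for each channel. It would be useful to have (i) a description of the channels that lose nothing, (ii) the malicious capacity of the BSC at intermediate noise, (iii) a computationally efficient conversion with moderate lengths, and (iv) the corresponding result for many independent bit transfers.

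\appendices

\section{Proof of Lemma~\ref{lem:ach}}
\label{app:ach}

We may assume $s(1-s)>9\eta$. We use two known results.

\emph{Secure evaluation}~\cite{CMW04,KMPS14}. Suppose two distinct rows of $W^\circ$ have intersecting supports. Then $W$ is complete against malicious parties. Any two-party circuit $C$ can be evaluated with $O(|C|+\kappa)$ uses of $W$, with composable statistical security with abort, and with error negligible in $\kappa$.

\emph{Leftover hashing}~\cite{DORS08}. Let $\mathcal G$ be an event such that $\sum_y\max_x\Pr[T=x,J=y,\mathcal G]\le2^{-c}$. Let $f$ be an independent universal hash function with $m$ output bits. Then $(f(T),f,J)$ is within $\Pr[\mathcal G^c]+2^{(m-c)/2}$ of $\mathrm{Unif}\times P_{fJ}$.

We also use that $-\log P(X)$ has second moment $O(k^2)$ when $X\sim P$ takes $L=2^{O(k)}$ values. This follows from $\Pr[-\log P(X)>\log L+x]\le2^{-x}$.

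The guarantee given by the audits is as follows.

\begin{lemma}\label{lem:audit}
Honest parties abort with probability $o(1)$.

Now fix an honest auditor and any strategy of the other party. Condition on that party's view after the auditor's final audit and verdict. The auditor's states in the live copies are then independent. Write $H_j$ for entropy under the conditional law of copy $j$. Except with probability $o(1)$, uniformly over strategies, either the protocol stops earlier or
\begin{align}
\textstyle\sum_{j\text{ live}}H_j(Z)&\ge N(\hat H_B-1/n),\label{eq:audB}\\
\textstyle\sum_{j\text{ live}}H_j(\Sigma|\Gamma)&\ge N(\hat H_A-1/n),\label{eq:audA}
\end{align}
for the auditor Bob or Alice, respectively. In~\eqref{eq:audA}, $\Gamma$ and $\Sigma$ are defined by the indices given to the trusted party.
\end{lemma}

\subsubsection{Rate}
The trusted party can order the copies by sorting random keys of $\lceil3\log N\rceil$ bits, which tie with probability $O(1/N)$. Its coins can be the XOR of coins supplied by the two parties. With a sorting network, it is a circuit of size $O(N\log^3N)$. Secure evaluation with $\kappa=N$ replaces it using $o(Nn)$ channel uses, and adds $o(1)$ to the errors in (M1)--(M3).

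The total number of uses is at most $(1+o(1))Nn$. The allowed values of $Nn$ include all multiples of $n$ from $n^{16}$ to $(2n)^{16}$, so they approximate every large length. Finally,
\[
\frac m{Nn}\to(s(1-s)-9\eta)\frac{qk_0}{n_0},
\]
which is the claimed rate. It remains to verify (M1)--(M3) with the trusted party in place.

Let $\cE$ be the direct sum of the spaces $\cE_\beta$ over all arrays. Only $O(nr)=o(N)$ copies are unused, and the patterns are i.i.d. By Lemma~\ref{lem:grid} and the law of large numbers, with probability $1-o(1)$,
\begin{equation}\label{eq:dims}
\begin{aligned}
\dim T_{1-U}(\cE)&\ge(1-s-\eta)\Lambda,\\
\dim T_U(\cE\cap\ker T_*)&\le\eta\Lambda.
\end{aligned}
\end{equation}
This also holds for a malicious Bob, with $U$ the bit he submits. Below, $\boldsymbol\Gamma$ and $\boldsymbol\Sigma$ collect the good and bad strings of all copies in the grids.

\subsubsection{Condition (M1)}
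Imagine that every copy is run to its end. The copies are i.i.d., and the samples and the ordering are independent of them. Bob lists the values of $\boldsymbol\Gamma$ whose probability, given his views in the blocks, is at least $2^{-2\eta kN}$. There are at most $2^{\eta\Lambda}$ of them. Since $H(\Gamma|V_B)\le\eta k$, Chebyshev's inequality puts the true value on the list with probability $1-o(1)$.

Each listed value confines the arrays to a coset of $\cE$. By~\eqref{eq:dims}, it leaves at most $2^{\eta\Lambda}$ values of $T_U$ that agree with $T_*$. Among these at most $2^{2\eta\Lambda}$ candidates, Bob picks one with the announced value of $f_U$. A wrong candidate has that value with probability at most $2^{-\eta\Lambda}$.

\subsubsection{Condition (M2)}
Alice's view up to Bob's verdict does not depend on $U$. Fix such a view in which he does not abort. By Lemma~\ref{lem:audit} we may assume that the live $Z_j$ are independent, with laws $p_j$ satisfying
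\[
\textstyle\sum_j(t-H(p_j))\le2N/n.
\]
Put $\hat p_j(\xi)=\E(-1)^{\xi\cdot Z_j}$. By Parseval's identity and Pinsker's inequality,
\[
b_j:=\sum_{\xi\ne0}\hat p_j(\xi)^2=q\|p_j-\mathrm{Unif}\|_2^2\le2q(t-H(p_j)).
\]
Hence the average $\bar b$ of the $b_j$ over the live copies is $O(1/n)$.

Fix the ordering, and consider a grid with copy $j(c)$ in cell $c$. At $\xi=(\xi_c)_c$, the Fourier coefficient of its vector of shifts is
\[
\E(-1)^{\sum_c\xi_c\cdot\beta(c)}\;\prod_c\hat p_{j(c)}(\xi_c).
\]
The first factor vanishes if between $1$ and $16$ of the $\xi_c$ are nonzero. So the $\chi^2$-divergence of this vector from uniform is at most
\[
\sum_{|I|\ge17}\ \prod_{c\in I}b_{j(c)},
\]
where $I$ ranges over sets of cells.

Over the random ordering, each product has mean at most $\bar b^{|I|}$, by Maclaurin's inequality. The expected $\chi^2$-divergence is therefore at most $2^{M^2}\bar b^{17}=O(n^{-17})$. Given the ordering, the grids are independent. Relative entropy adds over them and, in nats, is at most $\chi^2$. Thus the expected relative entropy of all the shifts from uniform is $O(Nn^{-17})=O(n^{-2})$.

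For either value of $U$, the ordering and the shifts are therefore within $o(1)$ of independent and uniform. The only other data Alice receives are Bob's states in the first $r$ copies. Given the ordering, these are independent of $U$ and of the shifts. This proves (M2).

\subsubsection{Condition (M3)}
Alice uses $K_0,K_1$ only in the two ciphertexts. The simulator plays Alice and the trusted party, and takes $U'$ to be the bit $U$ that Bob submits. It replaces the ciphertext of $K_{1-U}$ by a uniform string. If there is an abort before step 5, the simulation is exact. Otherwise, it suffices to show that $f'_{1-U}(T_{1-U})$ is nearly uniform given $T_U$ and the rest of Bob's view.

Fix his view after a successful step 4. By Lemma~\ref{lem:audit} we may assume that~\eqref{eq:dims} holds, that the copies in the grids are independent, and that
\[
\textstyle\sum_j\big((q-a)k-H_j(\Sigma|\Gamma)\big)\le3\eta kN.
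\]
We could restrict this sum to the grids because its terms are nonnegative. It equals the mean of
\[
\iota=\log\big(|\cE|\,P(\boldsymbol\Sigma|\boldsymbol\Gamma)\big),
\]
which is a sum of independent terms of variance $O(k^2)$. Since $2\eta\Lambda\ge4\eta kN$, the event $\mathcal G=\{\iota\le2\eta\Lambda\}$ has probability $1-O(1/N)$.

Given $\boldsymbol\Gamma$, the values of $\boldsymbol\Sigma$ correspond bijectively to the points of a coset of $\cE$. On $\mathcal G$, each has probability at most $2^{2\eta\Lambda}/|\cE|$. By~\eqref{eq:dims}, for every $x$,
\[
\Pr[T_{1-U}=x,\mathcal G\mid\boldsymbol\Gamma]\le2^{-(1-s-3\eta)\Lambda}.
\]
Fix $f_0,f_1$. Given $\boldsymbol\Gamma$, the triple $(T_*,T_U,f_{1-U}(T_{1-U}))$ takes at most $2^{((1-s)^2+5\eta)\Lambda+1}$ values, by Lemma~\ref{lem:grid} and~\eqref{eq:dims}. Apply leftover hashing, with $J$ consisting of $\boldsymbol\Gamma$ and this triple, and with $c=(s(1-s)-8\eta)\Lambda-1$. The resulting distance is at most $O(1/N)+2^{(1-\eta\Lambda)/2}$. This proves (M3) and the lemma.

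\section{Converse of Theorem~\ref{thm:main}}
\label{app:conv}

Take an $(n,m)$-protocol with malicious error $\delta$ and $m\ge1$. Let $K_0,K_1$ be independent and uniform. Conditions~\eqref{eq:h1} and~\eqref{eq:h2} hold at once. For~\eqref{eq:h3}, apply (M3) to an honest Bob with choice $u$. The output computed from the simulated view is wrong with probability at most $2\delta$. Given $U'\ne u$, it is wrong with probability at least $\frac12$. So $\Pr[U'\ne u]\le4\delta$, and~\eqref{eq:h3} holds with error $6\delta$.

\subsection{The upper bound}
Let Alice replace each input $x$ by a random input from $\mathcal X^\circ$ whose average row is $W_x$. The joint law of the strings and Bob's view is unchanged, so~\eqref{eq:h1} and~\eqref{eq:h3} persist. The modified Alice is one of the strategies covered by (M2), so~\eqref{eq:h2} holds for her enlarged view. A finite tape approximates her mixing probabilities arbitrarily well. Hence $\Cm(W)\le\Ch(W^\circ)$.

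\subsection{Proof of~\eqref{eq:silent}}
Let $P_u$ be the law of an honest run over $W_{\ell,\epsilon}$ with choice $u$, and write $V=V_A$. Let $B_i$ be the set of views in which the $i$th input is a packet. Put
\[
e_{u,i}(v)=P_u[Y_i=\er\mid V=v].
\]
If $P_u(v)=0$, define $P_u(y^n|v)$ to erase everything.

Consider an Alice who is honest except that she stays silent in use $i$, and then continues as if she had sent the prescribed input. Let $P_u^{(i)}$ be the law of the honest view $V$ that she maintains. For $v\in B_i$,
\[
P_u(v)\,e_{u,i}(v)=\epsilon\,P_u^{(i)}(v).
\]
Apply (M2) to this Alice and to the honest one. The triangle inequality gives
\begin{equation}\label{eq:same}
\sum_{v\in B_i}P_0(v)\,|e_{0,i}(v)-e_{1,i}(v)|\le4\delta.
\end{equation}

We now introduce Cathy. Draw $(V,Y^n)$ from $P_0$. Given $V$, draw her output $\tilde Y^n$ independently from $P_1(y^n|V)$. By~\eqref{eq:same},
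\begin{align*}
\Pr[Y_i\ne\er,\tilde Y_i=\er]&=\E[1_{B_i}(1-e_{0,i})e_{1,i}]\\
&\le\E[1_{B_i}(1-e_{0,i})e_{0,i}]+4\delta\\
&\le\epsilon(1-\epsilon)+4\delta.
\end{align*}
The last step is Jensen's inequality with $\E[e_{0,i}|B_i]=\epsilon$. When neither output is erased, the two agree. Hence
\[
H(Y_i|\tilde Y_i)\le1+\ell(\epsilon(1-\epsilon)+4\delta).
\]

Given $(Y^n,\mathbf F)$, Bob's tape is independent of $V$, because the probability of a run factors into a term for each party. So Fano's inequality gives $H(K_0|Y^n,\mathbf F)\le\delta m+1$. The law of $(V,\tilde Y^n)$ is within $\delta$ of that of $(V,Y^n)$ under $P_1$. So~\eqref{eq:h3} gives $H(K_0|\tilde Y^n,\mathbf F)\ge(1-O(\delta))m-1$. Therefore
\begin{align*}
(1-O(\delta))m-2&\le I(K_0;Y^n|\tilde Y^n,\mathbf F)\\
&\le\textstyle\sum_iH(Y_i|\tilde Y_i)\\
&\le n+n\ell(\epsilon(1-\epsilon)+4\delta).
\end{align*}
Dividing by $n$ and letting $n\to\infty$, $\delta\to0$ proves~\eqref{eq:silent}.

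\section{Proofs of Theorems~\ref{thm:packet} and~\ref{thm:bsc}}
\label{app:examples}

The upper bounds follow from~\eqref{eq:silent} and from $\Ch(\mathrm{BSC}(p))\le\min(h(p),1-h(p))$~\cite{AC13}. For the lower bounds we supply honest-but-curious protocols to Lemma~\ref{lem:ach}.

\subsection{Packet erasures}
We use the standard good and bad sets~\cite{AC13,MSDP15,SC26}. Alice sends uniform packets. Bob draws $q$ disjoint random sets of positions of equal size. The sets for the $a$ strings he wants are unerased, and the others are erased. Alice pads each string with the packets in its set. This gives
\[
C_{a,q}(W_{\ell,\epsilon})\ge\ell\min\Big(\frac{1-\epsilon}a,\frac\epsilon{q-a}\Big).
\]
By Lemma~\ref{lem:ach}, $\Cm\ge\ell\min((1-s)(1-\epsilon),s\epsilon)$. Let $s=a/q$ tend to $1-\epsilon$.

\subsection{The BSC at low noise}
Fix $q$, and put $a=q-1$ and $b=\lfloor1/(qp)\rfloor$. As in~\cite{AC13,SW25}, Alice sends uniform words of length $b$ and even weight. A word is bad if its noise vector $E$ has odd weight. Bob sees this event, and it is independent of the word. Its probability $\theta$ satisfies
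\[
bp(1-1/q)\le bp(1-p)^{b-1}\le\theta\le bp\le1/q.
\]
From $L$ words Bob draws one bad set and $q-1$ good sets, disjoint and each of size $(\theta-o(1))L$. He assigns the bad set to the string he does not want. For each set, Alice sends a reconciliation hash of $H(E|\text{even})+o(1)$ bits per word, and pads the string with a key obtained by universal hashing. This is the scheme of~\cite{AC13} with $q$ sets (see also~\cite{SC26}), and it gives
\[
C_{q-1,q}\ge\frac\theta b\big(H(E|\text{odd})-H(E|\text{even})\big).
\]
The $b$ vectors of weight one are the most likely odd vectors, so $H(E|\text{odd})\ge\log b$. The mean weight $w$ given even parity satisfies
\[
w\le\E\big[|E|(|E|-1)\big]/(1-\theta)\le2/q^2.
\]
Hence $H(E|\text{even})\le b\,h(w/b)\le(2/q^2)\log b+2$. Since $p\log b\sim h(p)$, Lemma~\ref{lem:ach} gives
\[
\liminf_{p\downarrow0}\Cm/h(p)\ge(1-1/q)^2(1-2/q^2).
\]
Now let $q\to\infty$.

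\subsection{The BSC at high noise}
Fix $q$ and $\eta$, put $a=1$, and take $\delta$ from Lemma~\ref{lem:block}. Note that $\delta$ does not depend on the channel. Let $\bar\Phi$ be the standard Gaussian tail. For an integer $k_0\ge1/\delta$, define $\tau,c$ by $\bar\Phi(\tau)=2^{-k_0}$ and $\bar\Phi(c)=\delta/2$. Put $\alpha=\tau+c$ and $\gamma=1-2p$. Let $L$ be a power of two, and let $n_0$ be the least multiple of $L$ above $\alpha^2/\gamma^2$.

Alice picks $J$ uniformly from $\{1,\dots,L\}$ and sends row $J$ of an $L\times L$ Hadamard matrix, repeated to length $n_0$. Let $\xi_i$ be the inner product of Bob's $\pm1$ output with repeated row $i$, divided by $\sqrt{n_0}$. Bob, with choice $u$, picks a uniform $R\in\{0,1\}^{k_0}$. He sets $F_u(i)=R$ if $\xi_i>\tau$. Otherwise he draws $F_u(i)$ independently and uniformly from the remaining strings. For $v\ne u$ he draws a uniformly random function $F_v$. He sends all $q$ functions, and Alice returns every $K_v\oplus F_v(J)$. Bob decrypts with $R$.

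As $p\uparrow\frac12$, the law of $\xi$ given $J$ tends to that of independent unit-variance Gaussians, with mean $\alpha$ at $J$ and $0$ elsewhere. We check the three conditions in this limit.

For~\eqref{eq:h1}, Bob errs with probability $\bar\Phi(c)=\delta/2$.

For~\eqref{eq:h2}, condition on $J$. The values $F_u(i)$, $i\ne J$, are i.i.d.\ uniform and independent of $(R,F_u(J))$, and $F_u(J)$ is uniform. So $F_u$ is a uniformly random function. The indicators of $\xi_i>\tau$ range over a finite set, so their convergence is in total variation.

For~\eqref{eq:h3}, the posterior $\pi(i)$ of $J$ given Bob's entire output is proportional to $\exp(\xi_i\sqrt{n_0}\operatorname{artanh}\gamma)$, and $\sqrt{n_0}\operatorname{artanh}\gamma\to\alpha$. Apply leftover hashing to $(F_v(J))_{v\ne u}$ with side information $F_u(J)$. The error is at most $\E(2^{qk_0}\max_i\pi(i))^{1/2}$, which converges to its Gaussian value. That value tends to $0$ as $L\to\infty$, because with high probability $\max_ie^{\alpha\xi_i}=e^{O(\sqrt{\log L})}$ while $\sum_ie^{\alpha\xi_i}\ge L/2$.

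Thus, for large fixed $L$ and $p$ near $\frac12$, the error is at most $\delta$. Since $1-h(p)\sim\gamma^2/(2\ln2)$, Lemma~\ref{lem:ach} gives
\[
\liminf_{p\uparrow1/2}\frac{\Cm}{1-h(p)}\ge\Big(1-\frac1q-9q\eta\Big)\frac{2k_0\ln2}{\alpha^2}.
\]
As $k_0\to\infty$ we have $\alpha^2\sim2k_0\ln2$. Then let $\eta\to0$, and finally $q\to\infty$.

\section{Blocks, Grids and Audits}
\label{app:tools}

\subsection{Proof of Lemma~\ref{lem:block}}
For a block, put
\begin{align*}
\lambda&=\Delta(P_{ZV_A},\mathrm{Unif}\times P_{V_A}),\\
\omega&=H(\Gamma|V_B)+(q-a)k-H(\Sigma|\Gamma,V_B).
\end{align*}
It suffices to make $\lambda$ very small and $\omega\le\eta k$. Start from the given protocol, with the strings and a uniform $Z$ read from the tapes, and with choice $Z+\cA$. Then $\lambda\le\delta$. Fano's inequality, together with a coupling for~\eqref{eq:h3}, gives $\omega\le\delta qk_0+2$. We use two operations.

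\emph{Doubling.} Run two independent copies. Bob announces $Z_1+Z_2$ and keeps $Z=Z_1$. Alice sets $A_g=(A^1_g,A^2_{g+Z_1+Z_2})$. Then $n$, $k$ and $\omega$ double. The pair $(Z,V_A)$ is within $2\lambda$ of a law under which $Z$ is uniform and independent of $V_A$. So the new $\lambda$ is at most $4\lambda$.

\emph{Smoothing with precision $B$.} Alice computes the law $\pi$ of $Z$ given her view. She rounds it to a law $\tilde\pi$ whose entries are multiples of $2^{-B}$, each within $2^{-B}$ of the original. She sends $\tilde\pi$ in $q(B+1)$ bits. Bob takes the transition matrix of a maximal coupling from $\tilde\pi$ to the uniform law, and rounds its rows in the same way. He passes $Z$ through it using $B$ fresh coins.

Each rounding costs at most $q2^{-B}/2$ in total variation. So the new $\lambda$ is at most $q2^{-B}$, and $Z$ changes with probability at most $\lambda+2q2^{-B}$. Alice's message raises $\omega$ by at most its length. Also, $\omega$ is the mean of a function of $(V_B,Z)$ with values in $[0,qk]$, namely the same expression evaluated at a fixed view and a fixed index. Hence smoothing raises $\omega/k$ by at most
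\[
q(B+1)/k+q(\lambda+2q2^{-B}).
\]

Block $0$ is the starting block smoothed with precision $B$. Block $i$ is block $i-1$ doubled and then smoothed with precision $B+i^2$. It has $\lambda\le q2^{-B-i^2}$, and so $H(Z|V_A)\ge t-t\lambda-h(\lambda)=t-o(1/n)$. Its value of $\omega/k$ is at most
\[
2q\delta+\frac2{k_0}+\sum_{i\ge0}\Big(\frac{q(B+i^2+1)}{2^ik_0}+6q^22^{-B-i^2}\Big).
\]
Since $1/k_0\le\delta$, this is below $\eta$ if we first take $B$ large and then $\delta$ small, depending only on $q$ and $\eta$. The number $L_i$ of steps and tape bits satisfies $L_i=2L_{i-1}+O(i^2)$, so $L_i=O(2^i)$.

\subsection{Proof of Lemma~\ref{lem:grid}}
Let $M=2^\mu$, and index rows and columns by $\mathbb F_2^\mu$. In this proof, $o(\cdot)$ refers to $\mu\to\infty$.

Kudekar et al.~\cite{KKMPSU17} proved the following. For each $R\in(0,1)$ there are Reed--Muller codes $\mathrm{RM}(\nu,\mu)$, with rates tending to $R$, whose block error probability tends to $0$ at every erasure probability below $1-R$. Take $R=1-s$, and let the rows of $\sH$ be a basis of this code. Then $d=(1-s+o(1))M$.

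Write $\rho(E)$ for the rank of the columns of $\sH$ indexed by $E$. A random set of density $1-s+\gamma$ has rank $d$ with probability $1-o(1)$, for each small fixed $\gamma>0$. Thinning it to density $1-s$ removes $\gamma M$ points on average. Hence a random set $E$ of density $1-s$ satisfies
\begin{equation}\label{eq:generic}
\E\rho(E)\ge d-o(M).
\end{equation}

The rows of $\beta_0$ are independent. Each is a map $\mathbb F_2^\mu\to\G$ whose $t$ coordinates are independent uniform polynomials of degree at most $15$. Such polynomials interpolate arbitrary values on $16$ points, which gives the required independence. Let $\beta_1$ be the transpose of $\beta_0$. By symmetry we treat only $u=0$, and we write $\cE=\cE_{\beta_0}$.

The map $T_1$ acts separately on each column of each $\sX_g$. In a column, the entries are bad independently with probability $1-s$. By~\eqref{eq:generic},
\begin{equation}\label{eq:cols}
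\E\dim T_1(\cE)\ge qMd-o(M^2).
\end{equation}
This gives the first inequality of the lemma.

The map $T_0$ acts separately on each row. Fix a row, and let $D_z$ be the set of positions in it where the pattern equals $z$. The indicator of $D_z$ has degree at most $15t$. So the spaces $1_{D_z}\cdot\mathrm{RM}(\nu,\mu)$ all lie in $\mathrm{RM}(\nu+15t,\mu)$. They have disjoint supports and dimensions $\rho(D_z)$. Therefore
\[
\sum_z\rho(D_z)\le d+15t\binom{\mu}{\lfloor\mu/2\rfloor}=d+o(M).
\]
In this row, the bad set of $\sX_g$ is the union of the $D_z$ with $g\notin z+\cA$. Each $z$ occurs for $q-a$ values of $g$, and rank is subadditive. Summing over $g$ and over the rows,
\[
\dim T_0(\cE)\le(q-a)Md+o(M^2)=qd^2+o(M^2).
\]

Finally, $T_*$ is obtained from $T_1$ by a surjection from dimension $qMd$ to dimension $qd^2$. So~\eqref{eq:cols} gives $\E\dim T_*(\cE)\ge qd^2-o(M^2)$. Since $T_*$ also factors through $T_0$,
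\[
\dim T_0(\cE\cap\ker T_*)=\dim T_0(\cE)-\dim T_*(\cE),
\]
and this has mean $o(M^2)$. Take $\mu$ large.

\subsection{Proof of Lemma~\ref{lem:audit}}
Call the other party the opponent, and include its coins in its view. Before the verdict, everything it receives is of one of two kinds. The first kind depends on the auditor's state in a single copy, that copy's transcript and fresh channel noise. The second kind depends only on the opponent's own data and fresh coins; this covers the samples and, when Alice is the auditor, the output of the trusted party.

By induction, the auditor's states $S_j$ are independent given the opponent's view at every moment. Call their conditional laws $\mu_j$. The verdict depends only on that view and on retired copies, so it does not alter the joint law of the live ones.

We track $\Psi=\sum_{j\text{ live}}H(\mu_j)$. Initially it is $N$ times the tape length. A bit sent by the opponent does not change it. At each of the auditor's audits, give each live copy a \emph{charge} $e_j$, which is a function of the opponent's view before the sample is drawn.
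\begin{enumerate}
\item[(a)] Here $e_j=I(S_j;O_j)$ under $\mu_j$. This is the expected fall of $H(\mu_j)$ in the coming step.
\item[(b)] Here $e_j=-H(W_{x_j})$, where $x_j$ is the input Alice really sent. This is the exact fall of $H(\mu_j)$, since Bob's state has gained an independent coordinate with law $W_{x_j}$.
\item[(c)] Here $e_j=H_j(S|Z)$ for Bob, and $e_j=H_j(\Gamma)+H_j(S|\Gamma,\Sigma)$ for Alice. Given the opponent's view, the outputs are functions of $S_j$. So $H(\mu_j)-e_j$ equals $H_j(Z)$ or $H_j(\Sigma|\Gamma)$, respectively.
\end{enumerate}
Whatever the opponent reports, the expected score of a sampled copy is at least $e_j$. In (a) and (c) this is the nonnegativity of relative entropy, and in (b) it is~\eqref{eq:psi}.

All scores, charges and entropies $H(\mu_j)$ are $O(n)$ in absolute value. We apply Hoeffding's inequalities, for independent variables and for sampling without replacement~\cite{Hoe63}. Since $rn^{-6}/n^2=n^2$, each of the following fails with probability $e^{-\Omega(n^2)}$, conditionally on the opponent's view at the relevant moment.
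\begin{itemize}
\item The average charge over the live copies exceeds that over the sample by at most $n^{-3}$.
\item The average charge over the sample exceeds the average score by at most $n^{-3}$. The scores are independent given the sample and the reports.
\item In case (a), the actual fall of $\Psi$ in the step exceeds the total charge of the participating copies by at most $Nn^{-3}$.
\end{itemize}
Assume that all three hold at each of the $O(n)$ audits.

The two parties retire $O(n^{11})$ copies altogether. However these are chosen, removing them changes $\Psi$, or any one sum of charges, by $O(n^{12})=O(Nn^{-3})$. Replacing the number of live copies by $N$ in such a sum has the same cost. So the fall at each step, and the total final charge, is at most $N$ times the corresponding average score plus $O(Nn^{-3})$. Summing over the audits, the left side of~\eqref{eq:audB} or~\eqref{eq:audA} is at least $N\hat H-O(Nn^{-2})$, where $\hat H$ is the auditor's estimate. This proves both inequalities for large $n$.

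Now let both parties be honest, and imagine that every copy is run to its end. The samples are independent of the copies, so the scores within one audit are i.i.d. The reports are true, and mixing with the uniform law costs $O(2^{-n})$. Thus the mean score is within $O(2^{-n})$ of the mean charge in a single honest block. The tape length minus the sum of the mean charges telescopes to $H(Z|V_A)$ for Bob and to $H(\Sigma|\Gamma,V_B)$ for Alice. By Hoeffding's inequality, $\hat H_B$ and $\hat H_A$ are within $O(n^{-2})$ of these values with probability $1-o(1)$. By Lemma~\ref{lem:block}, both thresholds are then met.

\end{document}
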